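\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[The first eigenvalue of the Jacobi operator]
{The critical dimension for the first eigenvalue of the Jacobi operator on hypersurfaces with constant mean curvature in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, non-totally umbilical hypersurface with constant mean curvature $H$ in $S^{n+1}(1)$. We ask whether the first eigenvalue of its Jacobi operator is at most that of the product $S^1(r)\times S^{n-1}(\sqrt{1-r^2})$, $r^2\geq 1/n$, with the same mean curvature. We prove that this is true for all $M$ and $H$ if and only if $n\leq5$. For $n\geq6$ we enlarge the range of $H$ obtained by Chen and Cheng, and we give counterexamples for all large $|H|$. We also prove that, for every $n$ and $H$, a gap separates the first eigenvalue from its value on totally umbilical spheres. The gap is at least $n^{-13n}(1+H^2)$, and the order $n\log n$ of the exponent is optimal.
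\end{abstract}
\maketitle

\section{Introduction}

\noindent
Consider a compact hypersurface $\varphi:M\to S^{n+1}(1)$ of dimension $n\geq 2$ with constant mean curvature $H$. It is a critical point of the area $A(t)$ among volume-preserving variations. If $f$ is the normal component of such a variation, then
$$
\frac{d^2A(t)}{dt^2}\Big|_{t=0}=-\int_MfJf\,dA,\qquad Jf=\Delta f+(S+n)f,
$$
where $S$ is the squared norm of the second fundamental form. We are concerned with the first eigenvalue
$$
\lambda_1^J=\inf_{f\not\equiv0}\frac{-\int_MfJf\,dA}{\int_Mf^2\,dA}
$$
of the Jacobi operator $J$. The choice $f=1$ gives $\lambda_1^J\leq-n(1+H^2)$, with equality exactly for totally umbilical hypersurfaces.

For minimal hypersurfaces, the study of $\lambda_1^J$ goes back to Simons \cite{s}. Wu \cite{w} showed that $\lambda_1^J\leq-2n$ unless $M$ is totally geodesic, and that equality characterizes the Clifford tori (see also Perdomo \cite{p1}). For $H\neq0$, Al\'ias, Barros and Brasil \cite{abb} found a sharp bound which involves $\max_MS$. Chen and Cheng \cite{cc} then looked for a bound in terms of $n$ and $H$ alone. Put
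$$
B_H=\frac{n\bigl(\sqrt{4(n-1)+n^2H^2}-(n-2)|H|\bigr)^2}{4(n-1)} .
$$
This is the pinching constant of Alencar and do Carmo \cite{ac}, and $1+H^2\leq B_H\leq n(1+H^2)$.

\vskip2mm
\noindent
{\bf Theorem CC} (\cite{cc}). {\it Let $\varphi:M\to S^{n+1}(1)$ be a compact, non-totally umbilical hypersurface with constant mean curvature $H$. If $n\leq4$, or if $n\geq5$ and $n^2H^2<\frac{16(n-1)}{n(n-4)}$, then
\begin{equation}\label{main}
\lambda_1^J\leq-n(1+H^2)-B_H .
\end{equation}
Equality holds exactly for the Clifford tori when $H=0$, and for $S^1(r)\times S^{n-1}(\sqrt{1-r^2})$, $r^2>\frac1n$, when $H\neq0$. For the other values of $n$ and $H$,
\begin{equation}\label{weak}
\lambda_1^J\leq-2(n-1)(1+H^2)+\frac{(n-2)^4}{8(n-1)}H^2 .
\end{equation}}

Related estimates, in other ambient spaces or under a further condition on the second fundamental form, are given in \cite{ll,lm}. The bound \eqref{weak} is attained only if $n^2H^2=\frac{16(n-1)}{n(n-4)}$. For $n\geq6$ and large $|H|$, it is weaker than the bound given by $f=1$. Two questions therefore remain.

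\vskip2mm
\noindent
{\bf Problem 1.1.} Does \eqref{main} hold for all $n$ and $H$? If not, is there always a gap below $-n(1+H^2)$ which depends only on $n$ and $H$?

\vskip2mm
We answer both questions. The first two theorems show that \eqref{main} holds without restriction on $H$ precisely when $n\leq5$.

\begin{theorem}\label{t1}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\varphi:M\to S^{n+1}(1)$ be a compact, non-totally umbilical hypersurface with constant mean curvature $H$. Suppose that
\begin{enumerate}
\item $2\leq n\leq5$ and $H$ is arbitrary, or
\item $n\geq6$ and $n^2H^2\leq\dfrac{(16+\varepsilon_0)(n-1)}{n(n-4)}$.
\end{enumerate}
Then $\lambda_1^J\leq-n(1+H^2)-B_H$. Equality holds if and only if either $H=0$ and $\varphi(M)$ is a Clifford torus $S^{n-k}(\sqrt{(n-k)/n})\times S^k(\sqrt{k/n})$, $1\leq k\leq n-1$, or $H\neq0$ and $\varphi(M)$ is $S^1(r)\times S^{n-1}(\sqrt{1-r^2})$ with $r^2>\frac1n$.
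\end{theorem}

\begin{theorem}\label{t2}
For each $n\geq6$ there is $H_n>0$ such that, whenever $|H|>H_n$, some immersion of $S^1\times S^{n-1}$ into $S^{n+1}(1)$ has constant mean curvature $H$, has no umbilical point, and satisfies
$$
\lambda_1^J>-n(1+H^2)-B_H .
$$
For a sequence of values $H\to\infty$ it can be chosen to be an embedding. If $n\geq7$, one can take $n^2H_n^2<\dfrac{64(n-1)}{(n-6)(n+2)}$.
\end{theorem}

\begin{theorem}\label{t3}
Every compact, non-totally umbilical hypersurface with constant mean curvature $H$ in $S^{n+1}(1)$ satisfies
$$
\lambda_1^J\leq-n(1+H^2)-n^{-13n}B_H .
$$
On the other hand, for all sufficiently large $n$ and every $H$ with $|H|\geq1$, there is such a hypersurface with
$$
\lambda_1^J\geq-n(1+H^2)-(18/n)^nB_H .
$$
\end{theorem}

\begin{remark}
In Theorem \ref{t1}, the cases not covered by Theorem CC are the new ones. For large $n$, Theorems \ref{t1} and \ref{t2} locate the value of $|H|$ at which \eqref{main} begins to fail within a factor of two. We do not determine this value exactly, nor the exact best bound beyond it. Theorem \ref{t3} shows that, for $|H|\geq1$ and large $n$, the best coefficient of $B_H$ lies between $n^{-13n}$ and $(18/n)^n$.
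\end{remark}

\begin{remark}
Chen and Cheng use Simons' formula, a refined Kato inequality as in \cite{ssy}, and powers of $S-nH^2$ as test functions. We combine these tools with Bochner's formula for the first eigenfunction, which exploits the positivity of the Ricci curvature where $S-nH^2$ is small. The logarithm of the first eigenfunction was used in this problem by Perdomo \cite{p1}. The weighted Bochner identity \eqref{boch} below is of the type used by Gidas and Spruck \cite{gs} and by Bidaut-V\'eron and V\'eron \cite{bv}.
\end{remark}

\section{Preliminaries}

\noindent
Manifolds are connected and have no boundary, and we omit $dA$ from integrals. Let $\varphi$ be compact and non-totally umbilical with constant mean curvature $H$. The case $H=0$ is settled by \cite{w}, so we assume $H>0$. Set
$$
a=\frac{n-2}{n},\qquad\theta=\frac{n-1}{n},\qquad b=\frac{n(n-2)H}{\sqrt{n(n-1)B_H}} .
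$$
The definition of $B_H$ gives
\begin{equation}\label{bH}
(1+b)B_H=n(1+H^2),\qquad\frac{b^2}{1+b}=\frac{(n-2)^2}{n-1}\,\frac{H^2}{1+H^2}.
\end{equation}
For $n\geq3$, $b$ increases from $0$ to $n-2$ as $H$ increases from $0$ to $\infty$. The value $b=\frac4{n-2}$ corresponds to $n^2H^2=\frac{16(n-1)}{n(n-4)}$ for $n\geq5$. The value $b=\frac8{n-4}$ corresponds to $n^2H^2=\frac{64(n-1)}{(n-6)(n+2)}$ for $n\geq7$. Define $\Lambda>0$ by
$$
\lambda_1^J=-n(1+H^2)-\Lambda B_H .
$$
Thus \eqref{main} says that $\Lambda\geq1$.

Unless stated otherwise, {\it we multiply the metrics of $M$ and of the sphere by $B_H$}. Let $\Phi$ be the traceless second fundamental form after this scaling, with eigenvalues $\mu_i$, and let $u>0$ be a first eigenfunction. We write
\begin{gather*}
t=|\Phi|,\qquad w=\log t,\qquad v=\log u,\qquad q=|\nabla v|^2,\qquad P=\sqrt{q+|\nabla w|^2},\\
V=\Lambda-t^2,\qquad F=(1-t)(1+b+t).
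\end{gather*}
Then
\begin{equation}\label{eig}
\Delta u=Vu,\qquad\Delta v=V-q,\qquad\nabla V=-2t^2\nabla w .
\end{equation}
For functions of $t$, {\it a prime means $d/dw=t\,d/dt$}. The function $t$ is Lipschitz. Since $M$ is real analytic, the set $\{t=0\}$ has measure zero. Formulas involving $w$ are understood on $\{t>0\}$.

Simons' formula and Okumura's inequality $|\sum\mu_i^3|\leq\frac{n-2}{\sqrt{n(n-1)}}t^3$ give (see \cite{ac} or \cite[(3.4)]{cc})
\begin{equation}\label{sim}
\tfrac12\Delta t^2\geq|\nabla\Phi|^2+t^2F .
\end{equation}
At a point where $t>0$, choose an orthonormal frame which diagonalizes $\Phi$. As $\Phi$ is traceless, we can define $\tau_i\in[0,1]$ by $\mu_i^2=\theta t^2(1-\tau_i)$.

\begin{lemma}\label{point}
In this frame the Ricci tensor is diagonal, and
\begin{align}
\Delta w&\geq F-a|\nabla w|^2+\frac{2(n-1)(n+2)}{3n^2}\sum_i\tau_iw_i^2,\label{kato}\\
\Ric_{ii}&\geq\theta F+\theta\tau_i\Bigl(\frac{bt}2+t^2\Bigr)\geq\theta-(1+b)t^2.\label{ric}
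\end{align}
\end{lemma}

\begin{proof}
The components $h_{ijk}$ of $\nabla\Phi$ are symmetric and traceless. Put $\nu_i=\mu_i/t$, fix $k$, and let $s=2\nu_k/(n+2)$. Then $t_k=\sum_i(\nu_i-s)h_{iik}$, and
$$
(\nu_k-s)^2+\frac13\sum_{i\neq k}(\nu_i-s)^2=\frac13\Bigl(1+\frac{2n}{n+2}\nu_k^2\Bigr)=\frac{3n-2(n-1)\tau_k}{3(n+2)} .
$$
By the Cauchy--Schwarz inequality,
$$
|\nabla\Phi|^2\geq\sum_k\Bigl(h_{kkk}^2+3\sum_{i\neq k}h_{iik}^2\Bigr)\geq\frac{n+2}n\sum_k\Bigl(1+\frac{2(n-1)}{3n}\tau_k\Bigr)t_k^2 .
$$
Since $\frac12\Delta t^2=t^2(\Delta w+2|\nabla w|^2)$, \eqref{kato} follows from \eqref{sim}. The Gauss equation reads $\Ric_{ii}=\theta(1+b)+b\sqrt\theta\,\mu_i-\mu_i^2$. Using $\sqrt{1-\tau_i}\leq1-\tau_i/2$ and $F\geq1-(1+b)t^2$, we get \eqref{ric}.
\end{proof}

The next lemma takes care of the umbilical points.

\begin{lemma}\label{div}
Let $X$ be a locally Lipschitz vector field on $\{t>0\}$ with $\dv X$ bounded below. Suppose that there are a smooth vector field $X_0$ on $M$ and a constant $C$ such that $\ip{X-X_0}{\nabla t}\geq-Ct$ where $t$ is small. Then $\int_M\dv X\leq0$.
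\end{lemma}

\begin{proof}
For $\eta=\min\{1,(t/\varepsilon-1)_+\}$ we have
$\int_M\eta\dv(X-X_0)\leq2C\operatorname{vol}\{\varepsilon<t<2\varepsilon\}$.
Let $\varepsilon\to0$, and use Fatou's lemma and $\int_M\dv X_0=0$.
\end{proof}

\begin{lemma}\label{test}
Let $f$ be a positive, $C^1$ and piecewise smooth function of $t>0$. Near $t=0$, let it be a smooth function of some positive power of $t$, with positive derivative at $0$. Put
$$
G=f'/f,\qquad R=G'+G^2-aG .
$$
If $G\geq0$ and $R\geq0$, then
$$
\int_Mu^\theta f^{1+\frac1n}\Bigl(GF-V+R|\nabla w|^2+\frac1n|\nabla v-G\nabla w|^2\Bigr)\leq0 .
$$
\end{lemma}

\begin{proof}
Let $y=f^{1+1/n}$ and $X=u^\theta y\,(G\nabla w-\nabla v)$. By \eqref{eig} and \eqref{kato}, the integrand is at most $\dv X$. For $X_0=-y(0)u^\theta\nabla v$ and small $t$,
$$
\ip{X-X_0}{\nabla t}=u^\theta\Bigl(\frac n{n+1}\frac{y'}t|\nabla t|^2-(y-y(0))\ip{\nabla v}{\nabla t}\Bigr)\geq-Ct,
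$$
because $(y-y(0))^2/y'$ is bounded near $0$. Now apply Lemma \ref{div}.
\end{proof}

In the rest of this section we use the original metric of $S^{n+1}(1)$.

\begin{example}\label{prod}
On $S^1(r)\times S^{n-1}(\sqrt{1-r^2})$ with $r^2>\frac1n$ we have $S-nH^2=B_H$, that is, $t\equiv1$. Hence $\Lambda=1$. Conversely, by the theorem of Alencar and do Carmo \cite{ac}, if $H\neq0$ and $S-nH^2\equiv B_H$, then $\varphi(M)$ is such a product.
\end{example}

\begin{example}\label{rot}
We recall the rotational hypersurfaces, following Perdomo \cite[Section 3]{p2}. Let $n\geq3$. For $c>0$ put
$$
x=cr^{-n},\qquad\Pi(r)=1-r^2-r^2(H+x)^2 .
$$
The function $\Pi$ is strictly concave. It has two simple zeros $r_-<r_+$ when $c$ lies in an interval $(0,c_0)$, and the value $c_0$ gives Example \ref{prod}. Let $r(s)$ be the nonconstant periodic solution of $\dot r^2=\Pi(r)$, $2\ddot r=d\Pi/dr$, so that
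\begin{equation}\label{ode}
\ddot r=-r\bigl(1+H^2-(n-2)Hx-(n-1)x^2\bigr).
\end{equation}
Let $\dot\vartheta=r(H+x)/(1-r^2)$. Then
$$
(s,y)\mapsto\bigl(ry,\sqrt{1-r^2}\cos\vartheta,\sqrt{1-r^2}\sin\vartheta\bigr),\qquad y\in S^{n-1}(1),
$$
is an immersion with metric $ds^2+r^2dy^2$. Its principal curvatures are $H+x$, of multiplicity $n-1$, and $H-(n-1)x$. Over one period of $r$, the angle $\vartheta$ increases by
$$
\Theta(c)=2\int_{r_-}^{r_+}\frac{r(H+x)\,dr}{(1-r^2)\sqrt{\Pi(r)}} .
$$
If $\Theta\in2\pi\mathbb Q$, we obtain an immersion of $S^1\times S^{n-1}$. If $2\pi/\Theta$ is an integer, we obtain an embedding.
\end{example}

\begin{lemma}\label{dense}
For each $H>0$, the values of $c$ with $\Theta(c)\in2\pi\mathbb Q$ are dense in $(0,c_0)$.
\end{lemma}

\begin{proof}
Since $\Theta$ is analytic, it suffices to show that it is not constant. Let $c=\varepsilon^{n-1}\to0$, so that $r_-/\varepsilon\to1$. Let $\Theta_0$ be the above integral with $c=0$ and $r_-=0$, and fix a small $r_1>0$. The contribution of $[r_1,r_+]$ is smooth in $c$ up to $c=0$. On $[r_-,r_1]$, concavity gives $\Pi\geq\frac12\min\{1,r/r_--1\}$. Hence $\Theta(c)\to\Theta_0$.

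On $[r_-,r_1]$ the integrand exceeds its value for $c=0$, which is $O(r)$. On $[2\varepsilon,3\varepsilon]$ it is at least $3^{1-n}$. Thus $\Theta(c)\geq\Theta_0+3^{1-n}\varepsilon-O(\varepsilon^2)>\Theta_0$ for small $\varepsilon$.
\end{proof}

\section{Proof of theorem \ref{t1}}

\noindent
By Theorem CC we may assume $n\geq5$ and $b\geq\frac4{n-2}$. In view of Example \ref{prod}, it is enough to prove that $\Lambda\leq1$ implies $t\equiv1$. We assume $\Lambda\leq1$ throughout this section.

\vskip2mm
\noindent
{\it Proof of theorem} \ref{t1} (1). Here $n=5$, and in particular $1\leq b\leq3$. We construct a vector field with nonnegative divergence.

\vskip1mm
\noindent
{\it Step 1: three divergence formulas.} Define traceless tensors
$$
T=\nabla^2v-\frac{\Delta v}5I,\qquad D=T-\frac23\Bigl(dv\otimes dv-\frac q5I\Bigr),\qquad E=\frac43\Bigl(\frac{\Phi^2}{t^2}-\frac15I\Bigr).
$$
The eigenvalues of $E$ are $\frac45-\frac{16}{15}\tau_i$.

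We claim that $|E|^2\leq\frac45$, or equivalently $\sum\nu_i^4\leq\frac{13}{20}$, where $\nu_i=\mu_i/t$. This is clear if all $\nu_i^2\leq\frac{13}{20}$. Otherwise write $\nu_1=-4s$ with $16s^2>\frac{13}{20}$, and $\nu_j=s+z_j$ for $j\geq2$. Then $\sum z_j=0$ and $20s^2+|z|^2=1$. So $|z|\leq3|s|$, and
$$
\tfrac{13}{20}-\sum\nu_i^4\geq|z|^2\bigl(20s^2-4|s||z|-\tfrac7{20}|z|^2\bigr)\geq0 .
$$

Put $X_0=u^{1/3}(T\nabla v-\frac1{30}q\nabla v)$. We have $\dv T=\frac45\nabla\Delta v+\Ric(\nabla v)$ and $|D|^2=|T|^2-\frac43T(\nabla v,\nabla v)+\frac{16}{45}q^2$. With \eqref{eig}, these give
\begin{equation}\label{boch}
u^{-1/3}\dv X_0=|D|^2+\Ric(\nabla v,\nabla v)-\frac{11}{30}Vq-\frac85t^2\ip{\nabla w}{\nabla v}.
\end{equation}
Let $\ell$, $g$, $W$ be functions of $t$. The Codazzi equations give $\dv\Phi^2=\frac12\nabla t^2$, and hence $\dv(t^2E)=\frac45t^2\nabla w$. Therefore
\begin{equation}\label{cod}
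\begin{aligned}
u^{-1/3}\dv(u^{1/3}\ell E\nabla v)={}&\ell\ip ED+\ell E(\nabla v,\nabla v)\\
&+(\ell'-2\ell)E(\nabla w,\nabla v)+\tfrac45\ell\ip{\nabla w}{\nabla v}.
\end{aligned}
\end{equation}
Finally,
\begin{equation}\label{third}
\begin{aligned}
u^{-1/3}\dv\bigl(u^{1/3}(g\nabla w-W\nabla v)\bigr)={}&g\Delta w-WV+g'|\nabla w|^2\\
&+(\tfrac13g-W')\ip{\nabla w}{\nabla v}+\tfrac23Wq .
\end{aligned}
\end{equation}

\noindent
{\it Step 2: the vector field.} Let
$$
\gamma=\min\Bigl\{4t,\ \frac{1+5t}2,\ 1+\frac{3t}2\Bigr\},\qquad\chi=\min\{3t,1\}.
$$
These functions are affine on each of $[0,\frac13]$, $[\frac13,\frac12]$ and $[\frac12,\infty)$. We choose
$$
g=(1+t)\gamma,\qquad\ell=\chi(1-t^2),\qquad W=(1+b+t)\gamma-\tfrac45\chi^2(1-t^2).
$$
Then $W\geq0$, since $\gamma\geq\chi$, and
$$
gF-W(1-t^2)-\tfrac45\ell^2=0 .
$$
Set
$$
X=X_0+u^{1/3}(g\nabla w-W\nabla v-2\ell E\nabla v).
$$
We combine \eqref{boch}--\eqref{third} and use $|D|^2-2\ell\ip ED\geq-\frac45\ell^2$, $V\leq1-t^2$ and Lemma \ref{point}. The coefficient $\frac{56}{75}$ in \eqref{kato} is replaced by the smaller number $\frac7{10}$. The terms without gradients cancel, and almost everywhere
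\begin{equation}\label{form}
120\,u^{-1/3}\dv X\geq\sum_{i=1}^5\bigl(\cA w_i^2-4\cB w_iv_i+4\cC v_i^2\bigr)\Big|_{\tau=\tau_i},
\end{equation}
where
\begin{align*}
\cA&=120g'-72g+84\tau g,\\
\cB&=30W'-10g+48(t^2+\ell'-\ell)-64\tau(\ell'-2\ell),\\
\cC&=20W+24F-11(1-t^2)-48\ell+\tau(64\ell+12bt+24t^2).
\end{align*}

\noindent
{\it Step 3: positivity.} We show that the matrix $\left(\begin{smallmatrix}\cA&\cB\\ \cB&\cC\end{smallmatrix}\right)$ is positive definite for $t>0$, $1\leq b\leq3$ and $0\leq\tau\leq1$. It is affine in $b$ and in $\tau$ separately, so only $b\in\{1,3\}$ and $\tau\in\{0,1\}$ need to be considered. The formulas below show that $\cA>0$. It remains to check that $\cD=\cA\cC-\cB^2>0$.

For $0<t\leq\frac13$,
\begin{align*}
\cA&=t(192+672t)+336\tau t(1+t),\\
\cB&=t\bigl(80+120b-184t-288t^2(1-3t)\bigr)+192\tau t(1+t^2),\\
\cC&=13+24b+(56b-64)t-77t^2+144t^3+144t^4+\tau\bigl(192t(1-t^2)+12bt+24t^2\bigr).
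\end{align*}
The coefficient matrix of $\tau$ is positive definite, because $336\cdot\frac89>192\cdot(\frac{10}9)^2$. So let $\tau=0$. Then $0<\cB\leq t(80+120b-184t)$. For $b=1$ we have $\cC\geq25$ and $\cB^2\leq200t^2(200-184t)$, whence
$$
\cD/t\geq4800-23200t+36800t^2>0 .
$$
For $b=3$,
\begin{align*}
\cD/t&\geq(192+672t)\,\cC-t(440-184t)^2\\
&=(16320-116512t+210000t^2)+t^2(7024-57952t+124416t^2)+96768t^5>0 .
\end{align*}
Here each of the three quadratic polynomials has negative discriminant.

For $\frac13\leq t\leq\frac12$,
\begin{align*}
\cA&=-36+144t+420t^2+\tau(42+252t+210t^2),\\
\cB&=-53+(60+75b)t+173t^2+128\tau,\\
\cC&=-41+34b+(60+26b)t+101t^2+\tau(64+12bt-40t^2).
\end{align*}
For $t\geq\frac12$,
\begin{align*}
\cA&=-72+120t+252t^2+\tau(84+210t+126t^2),\\
\cB&=-58+(50+45b)t+123t^2+128\tau,\\
\cC&=-31+44b+(50+6b)t+81t^2+\tau(64+12bt-40t^2).
\end{align*}
The determinants are as follows.
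$$
\begin{array}{c|c|l}
t&(b,\tau)&\cD\\ \hline
[\frac13,\frac12]&(1,0)&-2557+10206t+5921t^2+3954t^3+12491t^4\\
&(1,1)&-5283+2910t+30909t^2+39186t^3+8501t^4\\
&(3,1)&-4875+7794t+40845t^2+35166t^3+8501t^4\\
&(3,0)&-5005+34026t-21031t^2-26106t^3+12491t^4\\ \hline
[\frac12,\infty)&(1,0)&-4300+8548t+9407t^2+462t^3+5283t^4\\
&(1,1)&-3976+12926t+25793t^2+15864t^3+369t^4\\
&(3,1)&-2920+29798t+45737t^2+7332t^3+369t^4\\
&(3,0)&-10636+28684t+7823t^2-18654t^3+5283t^4
\end{array}
$$
In each group, the first three polynomials are increasing and are positive at the left endpoint. The fourth polynomial of the first group is at least $-5005+16984t>0$ on $[\frac13,\frac12]$. The last polynomial equals
$$
5283t^2(t-2)^2+(2478t^3-13309t^2+28684t-10636).
$$
The cubic is increasing, since $13309^2<3\cdot2478\cdot28684$, and its value at $\frac12$ is $688.5$. This proves the positivity.

\vskip1mm
\noindent
{\it Step 4: conclusion.} Near $t=0$ we have $X-X_0=4u^{1/3}(1+t)\nabla t+O(t)$, so Lemma \ref{div} applies. By \eqref{form}, $\nabla v=\nabla w=0$. Thus $t$ is constant, and $t^2=\Lambda\leq1$ by \eqref{eig}. Since \eqref{sim} gives $F\leq0$, we get $t\equiv1$. \hfill$\square$

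\vskip3mm
\noindent
{\it Proof of theorem} \ref{t1} (2). Let $n\geq6$ and $\beta=(n-2)b\geq4$. By \eqref{bH}, $H^2/\beta$ increases with $\beta$. So the hypothesis gives $\beta\leq4+\varepsilon$, where $\varepsilon=\varepsilon_0/4\leq1$ is to be chosen. In particular $b\leq\frac54$. In this proof $c$ and $C$ denote positive absolute constants. Lemma \ref{test} with $f=t^a$ gives
$$
\Lambda\geq\min_{t}\,(aF+t^2)=1-\frac{(\beta-4)^2}{8n}\geq\frac{47}{48}.
$$

\noindent
{\it Step 1: the region where $t$ is small.} We claim that
\begin{equation}\label{small}
\int_{\{t\leq1/2\}}u^\theta\leq C\int_Mu^\theta t^2\min\{P,P^2\}.
\end{equation}
Let $Z=\sqrt{1+q}$. Put $y=\nabla^2v(\nabla v,\nabla v)/q$, with $y=0$ where $q=0$. Bochner's formula and \eqref{eig} give
\begin{align*}
Zu^{-\theta}\Delta\bigl(u^\theta(Z-1)\bigr)={}&|\nabla^2v|^2-\frac{|\nabla^2v(\nabla v)|^2}{Z^2}-\frac2nqy+\theta Z(Z-1)\Bigl(V-\frac qn\Bigr)\\
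&+\Ric(\nabla v,\nabla v)-2t^2\ip{\nabla w}{\nabla v}.
\end{align*}
Where $q>0$, the sum of the first three terms is at least
$$
\frac{y^2}{Z^2}+\frac{(V-q-y)^2}{n-1}-\frac2nqy\geq\frac{y^2}{Z^2}+\frac{n+1}{n^2}q^2-\frac2nqV .
$$
Since $q/2\leq Z(Z-1)\leq q$, we have $0\leq\theta Z(Z-1)-\frac2nq\leq q$. Using also $V\geq-t^2$ and \eqref{ric}, we obtain
$$
Zu^{-\theta}\Delta\bigl(u^\theta(Z-1)\bigr)\geq\frac{y^2}{Z^2}+\frac q2-Ct^2P\sqrt q .
$$
This holds where $q=0$ as well. Hence
\begin{equation}\label{hess}
\int_Mu^\theta\Bigl(\frac{y^2}{Z^3}+\frac qZ\Bigr)\leq C\int_Mu^\theta t^2\min\{P,P^2\}.
\end{equation}

Fix a smooth function $\zeta(t)\in[0,1]$, equal to $1$ for $t\leq\frac12$ and to $0$ for $t\geq\frac23$. Integrating $\dv(u^\theta\zeta Z^{-2}\nabla v)$, we find
$$
\int_Mu^\theta\frac{\zeta V}{Z^2}=\int_Mu^\theta\Bigl(\frac{\zeta q}{nZ^2}+\frac{2\zeta qy}{Z^4}-\frac{\zeta'\ip{\nabla w}{\nabla v}}{Z^2}\Bigr).
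$$
Here $V\geq\frac12$ on the support of $\zeta$, $|\zeta'|\leq Ct^2$, and $2q|y|Z^{-4}\leq y^2Z^{-3}+qZ^{-1}$. Since $1\leq Z^{-2}+qZ^{-1}$, \eqref{small} follows from \eqref{hess}.

\vskip1mm
\noindent
{\it Step 2: a test function.} Let $L\geq2$ be an integer, and assume that $L\varepsilon$ is smaller than a suitable absolute constant. For $t\leq1$ put $\psi=t^a$ and
\begin{gather*}
p(\psi)=(1-\psi)^2+(1-\psi)-\frac{1-\psi^L}L,\qquad d=\frac{\beta-4}{a(2+b)}\in[0,\varepsilon],\\
f=\psi+\frac1n\bigl(d(1-\psi)+\varepsilon p(\psi)\bigr).
\end{gather*}
Note that $p(1)=p_\psi(1)=0$, $0\leq p\leq2$, $-3\leq p_\psi\leq0$ and $p_{\psi\psi}=2+(L-1)\psi^{L-2}$. For $t\geq1$ define $f$ by $f(1)=1$ and
$$
G=\frac{f'}f=a+\frac\sigma n,\qquad\sigma=\frac{\frac32(t-1)-(\beta-4)}{1+b+t}.
$$
The choice of $d$ makes $f$ of class $C^1$, and $0\leq G\leq1$ everywhere.

For $t\geq1$ we have
$$
n(GF+t^2-1)=\tfrac12(1-t)^2,\qquad nR=\sigma'+G\sigma\geq\frac{3t}{(3+t)^2}+\frac{3(t-1)}{4(3+t)}-\varepsilon\geq c .
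$$
Moreover $G\geq1-\frac1{2n}-\frac6{nt}$, which implies $f^{1+1/n}\geq ct$.

For $t\leq1$ we have $\psi\leq f\leq1$, $\psi^{1+1/n}\geq t$ and $R=a^2\psi^2f_{\psi\psi}/f$. Thus $nf^{1+1/n}R\geq c\varepsilon t^2p_{\psi\psi}$. Furthermore
$$
nf(GF+t^2-1)=(1-t)\bigl(2\psi(1-t)+\varrho\bigr),
$$
where
$$
\varrho=(\beta-4)\psi+a\psi(\varepsilon p_\psi-d)(1+b+t)-\bigl(d(1-\psi)+\varepsilon p\bigr)(1+t).
$$
We have $|\varrho|\leq C\varepsilon$. Since $\varrho$ vanishes at $t=1$, we also have $|\varrho|\leq CL\varepsilon(1-t)\leq\psi(1-t)$ on $[\frac12,1]$.

Define $\omega=\varepsilon t^2p_{\psi\psi}$ for $t\leq1$ and $\omega=t$ for $t>1$. We insert the above estimates in Lemma \ref{test}, multiplied by $n$. As $-V\geq t^2-1$ and $P^2\leq2|\nabla v-G\nabla w|^2+3|\nabla w|^2$, we obtain
\begin{equation}\label{energy}
\mathcal E:=\int_Mu^\theta\bigl(t(1-t)^2+\omega P^2\bigr)\leq C\varepsilon\int_{\{t\leq1/2\}}u^\theta .
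\end{equation}

\noindent
{\it Step 3: conclusion.} Choose $\eta\in(0,\frac12)$, depending only on $L$, such that $p_{\psi\psi}\geq L$ for $1-\eta\leq\psi\leq1$. If $|t-1|\leq\eta$, then $\varepsilon t^2P^2\leq\omega P^2/L$. If $|t-1|\geq\eta$, then
$$
t(1-t)^2+\omega P^2\geq2|1-t|\sqrt{t\omega}\,P\geq\eta\sqrt\varepsilon\,t^2P .
$$
Hence \eqref{small} and \eqref{energy} give
$$
\mathcal E\leq C\Bigl(\frac1L+\frac{\sqrt\varepsilon}\eta\Bigr)\mathcal E .
$$
We fix first $L$ large and then $\varepsilon$ small, both independently of $n$, so that the factor is less than $1$. Then $\mathcal E=0$ and $t\equiv1$. \hfill$\square$

\section{Proof of theorem \ref{t2}}

\noindent
Consider Example \ref{rot}, with the metric multiplied by $B_H$. Let $s$ now be the new arc length. The function $\rho=t^{-1/n}$ is a constant multiple of $r$, and \eqref{ode} becomes
\begin{equation}\label{rho}
\ddot\rho=-\frac1n\rho F,\qquad t=\rho^{-n}.
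\end{equation}
As $c$ decreases from $c_0$ to $0$, $\max\rho$ increases from $1$ to $\infty$.

Equation \eqref{rho} makes sense for every $b>0$, and $\rho=1$ is a center with frequency $\sqrt{2+b}$. For small $\varepsilon>0$ take the periodic solution with $\max\rho=1+\varepsilon$. Let $\Lambda(b,\varepsilon)$ be the largest periodic eigenvalue of $\Delta+t^2$, where $\Delta=\rho^{1-n}\frac d{ds}\rho^{n-1}\frac d{ds}$. It is continuous in $(b,\varepsilon)$. Its eigenfunction is positive, so $\Lambda(b,\varepsilon)=\Lambda$ whenever the hypersurface closes up.

We claim that
\begin{equation}\label{claim}
\text{if }b\geq\frac8{n-4},\text{ then }\Lambda(b,\varepsilon)<1\text{ for all sufficiently small }\varepsilon>0 .
\end{equation}
By \eqref{rho}, $\Delta w=F-a\dot w^2$. Define $f(t)>0$ by $f'/f=G=\frac{1+t}{1+b+t}$, and let $m=f^2\rho^{n-1}$. Since $GF=1-t^2$, the operator $f^{-1}(\Delta+t^2-1)f$ equals
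\begin{equation}\label{conj}
\frac1m\frac d{ds}\,m\,\frac d{ds}+R\dot w^2,\qquad R=G'+G^2-aG=\frac{2(1+t)^2+2bt-(n-2)b}{n(1+b+t)^2}.
\end{equation}
If $b>\frac8{n-4}$, then $R<0$ near $t=1$, and \eqref{claim} follows.

Let $b=\frac8{n-4}$. Then
$$
R=\frac{2(t-1)(t+3+b)}{n(1+b+t)^2},
$$
so the potential in \eqref{conj} is $O(\varepsilon^3)$. The operator without potential has a spectral gap which is uniform as $\varepsilon\to0$. Therefore
$$
\Lambda(b,\varepsilon)-1=\frac{\int mR\dot w^2\,ds}{\int m\,ds}+O(\varepsilon^6),
$$
with integrals over one period. Put $K=2(t+3+b)(1+b+t)^{-3}f^2\rho^{n-4}$. By \eqref{rho},
$$
\int mR\dot w^2\,ds=n^2\int K\dot\rho^2\ddot\rho\,ds=-\frac{n^2}3\int\frac{dK}{d\rho}\,\dot\rho^4\,ds .
$$
Since $\frac{n-4}n=\frac2{2+b}$, at $t=1$ we have
$$
\frac{K'}K=\frac1{4+b}-\frac3{2+b}+\frac4{2+b}-\frac{n-4}n=\frac1{4+b}-\frac1{2+b}<0 .
$$
Thus $dK/d\rho>0$ near $\rho=1$. As $\int\dot\rho^4\,ds$ is comparable to $\varepsilon^4$, \eqref{claim} holds in this case too.

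By continuity, there is $b_n\in(0,\frac8{n-4})$ such that every $b>b_n$ admits an open interval of $\varepsilon$ on which $\Lambda(b,\varepsilon)<1$. For $n\geq6$ we have $\frac8{n-4}\leq n-2$. So $b_n$ corresponds by \eqref{bH} to a finite value $H_n$, which satisfies the stated bound if $n\geq7$. For $H>H_n$, Lemma \ref{dense} provides a compact example with $\Lambda<1$.

Finally, apply \eqref{claim} with $b=n-2$ to fix $\varepsilon$ such that $\Lambda(b,\varepsilon)<1$ for all $b$ near $n-2$. Let $H\to\infty$. In the original metric, the period is $O(B_H^{-1/2})$. Also $r\leq1/H$ and $r(H+x)\leq1$, so $\dot\vartheta$ is bounded. Hence $\Theta$ is positive, continuous in $H$, and tends to $0$. It takes the value $2\pi/k$ for every large integer $k$, and these examples are embedded. \hfill$\square$

\section{Proof of theorem \ref{t3}}

\noindent
{\it The gap.} We must show that $\Lambda\geq n^{-13n}$. By Theorem \ref{t1} we may assume $n\geq6$. We may also assume $\Lambda\leq\frac1{30n}$. Put
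$$
\mathcal I=\int_M(ut)^\theta(1+t^2+P^2).
$$
We will bound $\mathcal I$ above by a multiple of $\Lambda$ and below by a multiple of $\Lambda^\theta$.

Apply Lemma \ref{test} with $f=t^G$ and $G=\frac{n-1}{n+1}$. Then $f^{1+1/n}=t^\theta$, $R=G(G-a)\geq n^{-2}$, and
$$
GF-V=G-\Lambda+(1-G)t^2-Gb(t-1).
$$
Since $t^\theta(t-1)\leq t^2$ and $b\leq n$, we get $\mathcal I\leq3n^3\int_Mu^\theta t^2$. Integrating $\dv(u^\theta\nabla v)=u^\theta(V-q/n)$ gives $\int_Mu^\theta V\geq0$. Hence
\begin{equation}\label{upper}
\mathcal I\leq3n^3\Lambda\int_Mu^\theta .
\end{equation}

Next let $\delta=6\Lambda$, $Q=q+t^2+\delta^2$ and $U=\nabla^2u/u$, so that $\operatorname{tr}U=V$. The vector field $Y=(u^2Q)^{\theta/2-1}\nabla^2u(\nabla u)$ is smooth on $M$. Bochner's formula gives
\begin{equation}\label{Y}
\begin{aligned}
u^{-\theta}Q^{1-\theta/2}\dv Y={}&|U|^2+\Ric(\nabla v,\nabla v)+Vq-2t^2\ip{\nabla w}{\nabla v}\\
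&-\frac{n+1}{nQ}\Bigl(|U\nabla v|^2+\ip{U\nabla v}{(t^2+\delta^2)\nabla v+t^2\nabla w}\Bigr).
\end{aligned}
\end{equation}
In any orthonormal frame, $(V-U_{11})^2\geq(1-\frac1{2n})U_{11}^2-2nV^2$, and so
$$
|U|^2\geq U_{11}^2+2\sum_{j>1}U_{1j}^2+\frac{(V-U_{11})^2}{n-1}\geq\Bigl(1+\frac1n+\frac1{2n^2}\Bigr)|Ue_1|^2-3V^2 .
$$
As $V^2/Q\leq\frac1{36}+t^2$, it follows that
$$
\frac{n+1}{nQ}|U\nabla v|^2\leq\Bigl(1-\frac1{4n^2}\Bigr)|U|^2+\frac q{12}+3t^2q .
$$
Young's inequality and $q(t^2+\delta^2)\leq Q^2/4$ give
$$
\frac{n+1}{nQ}\ip{U\nabla v}{(t^2+\delta^2)\nabla v+t^2\nabla w}\leq\frac{|U|^2}{8n^2}+4n^2(\delta^2q+t^2P^2).
$$
We have $4n^2\delta^2\leq\frac4{25}$. By \eqref{ric}, the right side of \eqref{Y} is therefore at least
$$
\frac{|U|^2}{8n^2}+\frac q2-5n^2t^2P^2 .
$$
Integrating, and using $Q^{\theta/2-1}t^2\leq t^\theta$, we obtain
$$
\int_Mu^\theta Q^{\theta/2-1}\bigl(|U|^2+q\bigr)\leq40n^4\,\mathcal I .
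$$
Now $\delta^2=36(V+t^2)^2\leq72(n|U|^2+t^4)$, so $Q\leq72n(|U|^2+q)+72t^2(1+t^2)$. Also $Q^{\theta/2}\geq(6\Lambda)^\theta\geq4\Lambda^\theta$. Thus
$$
4\Lambda^\theta\int_Mu^\theta\leq\int_Mu^\theta Q^{\theta/2}\leq(2880n^5+72)\,\mathcal I\leq3000n^5\,\mathcal I .
$$
Together with \eqref{upper}, this gives $\Lambda^{-1/n}\leq2250n^8\leq n^{13}$.

\vskip2mm
\noindent
{\it The examples.} Let $H\geq1$. In Example \ref{rot}, multiply the metric by $1+H^2$ instead of $B_H$, and keep the letters $r$, $s$, $x$ for the rescaled quantities. With $h=H/\sqrt{1+H^2}\geq1/\sqrt2$, the equations become
$$
\dot r^2=1-r^2(1+2hx+x^2),\qquad\ddot r=r\bigl(-1+(n-2)hx+(n-1)x^2\bigr).
$$
Here $x=\varepsilon^{n-1}r^{-n}$ for a parameter $\varepsilon>0$, and $|\Phi|^2=n(n-1)x^2$. For large $n$, every $\varepsilon\in[\frac{12}n,\frac{25}{2n}]$ is admissible, since the expression for $\dot r^2$ is positive at $r=\frac12$. By Lemma \ref{dense}, we can choose $\varepsilon$ in this interval so that the hypersurface is compact.

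From $rx\leq1$ we get $r\geq\varepsilon$ and $x\leq n/12$. Since $\Delta r^{3-n}=(3-n)r^{1-n}(r\ddot r+\dot r^2)$, we have for large $n$
\begin{align*}
(\Delta+|\Phi|^2)r^{3-n}&=r^{3-n}\bigl((n-3)(2-r^{-2})-(n-3)(n-4)hx+(4n-6)x^2\bigr)\\
&\leq r^{3-n}\bigl((n-3)(2-r^{-2})-\tfrac13n^2x\bigr).
\end{align*}
Let $f=1+3\varepsilon^{n-4}r^{3-n}$. As $\varepsilon^{n-4}r^{3-n}\geq x$ and $\frac{25}2\sqrt2<18$, we conclude that, for large $n$,
$$
(\Delta+|\Phi|^2)f\leq3(n-3)\varepsilon^{n-4}r^{3-n}(2-r^{-2})\leq6n\,2^{n/2}\varepsilon^{n-4}\leq(18/n)^nf .
$$
Multiplying by $u$ and integrating gives $\Lambda B_H/(1+H^2)\leq(18/n)^n$. Since $B_H\geq1+H^2$, we have $\Lambda\leq(18/n)^n$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{ac} H. Alencar and M. do Carmo, {\it Hypersurfaces with constant mean curvature in spheres}, Proc. Amer. Math. Soc. {\bf 120} (1994), 1223--1229.

\bibitem{abb} L. J. Al\'ias, A. Barros and A. Brasil Jr., {\it A spectral characterization of the $H(r)$-torus by the first stability eigenvalue}, Proc. Amer. Math. Soc. {\bf 133} (2005), 875--884.

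\bibitem{bv} M.-F. Bidaut-V\'eron and L. V\'eron, {\it Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. {\bf 106} (1991), 489--539.

\bibitem{cc} D. Chen and Q.-M. Cheng, {\it Estimates for the first eigenvalue of Jacobi operator on hypersurfaces with constant mean curvature in spheres}, Calc. Var. Partial Differential Equations {\bf 56} (2017); arXiv:1610.00374.

\bibitem{gs} B. Gidas and J. Spruck, {\it Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. {\bf 34} (1981), 525--598.

\bibitem{ll} E. L. de Lima, H. F. de Lima, F. R. dos Santos and M. A. L. Vel\'asquez, {\it Sharp eigenvalue estimates of closed $H$-hypersurfaces in locally symmetric spaces}, Czechoslovak Math. J. {\bf 69} (2019), 969--981.

\bibitem{lm} J. Liu and R. Mi, {\it New estimates for the first eigenvalue of the Jacobi operator on closed hypersurfaces in Riemannian space forms}, Czechoslovak Math. J. {\bf 70} (2020), 881--890.

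\bibitem{p1} O. Perdomo, {\it First stability eigenvalue characterization of Clifford hypersurfaces}, Proc. Amer. Math. Soc. {\bf 130} (2002), 3379--3384.

\bibitem{p2} O. Perdomo, {\it Embedded constant mean curvature hypersurfaces on spheres}, Asian J. Math. {\bf 14} (2010), 73--108; arXiv:0903.1321.

\bibitem{ssy} R. Schoen, L. Simon and S.-T. Yau, {\it Curvature estimates for minimal hypersurfaces}, Acta Math. {\bf 134} (1975), 275--288.

\bibitem{s} J. Simons, {\it Minimal varieties in Riemannian manifolds}, Ann. of Math. {\bf 88} (1968), 62--105.

\bibitem{w} C. Wu, {\it New characterizations of the Clifford tori and the Veronese surface}, Arch. Math. (Basel) {\bf 61} (1993), 277--284.

\end{thebibliography}

\end{document}
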